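\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dens}{\|\dd\nu/\dd\mu\|}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp Bernstein inequalities under an iterated Poincar\'e gap]{Sharp Bernstein Inequalities for Markov Chains and Markov Processes with an Iterated Poincar\'e Gap}
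\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bernstein's inequality with optimal constants in the exponent for non-reversible Markov chains and processes that satisfy only an iterated Poincar\'e inequality. The bound controls the running maximum and needs only a one-sided bound on the observable. In continuous time we find the exact worst-case exponent for deviations up to half of this bound. We also prove a matrix Bernstein inequality under the same gap.
\end{abstract}

\maketitle

\section{Introduction}
Averages along a Markov chain concentrate at a speed that depends on some measure of ergodicity. One would like to use the weakest such measure and lose nothing by doing so. Let $\{Z_k\}_{k\ge1}$ be a Markov chain on $\Omega$ with transition operator $P$ and invariant distribution $\mu$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. The \emph{iterated Poincar\'e gap} (IP gap) of $P$ is
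\[
\eta_p:=\inf\big\{\|(I-P)h\| : \E_\mu h=0,\ \|h\|=1\big\}.
\]
This quantity appears in work of Dinwoodie \cite{Din}, and its theory was developed by Chatterjee \cite{Cha}; see also \cite{Xu,EL}. It dominates the absolute spectral gap, the symmetric spectral gap and half of the pseudo spectral gap \cite[Lemma A.1]{HL}, and it can be positive when the chain does not mix at all.

Let $f$ satisfy $\E_\mu f=0$, $\E_\mu f^2\le\sigma^2$ and $|f|\le M$, and put $S_n=\sum_{k=1}^nf(Z_k)$. Define
\begin{equation}\label{eq:H}
H(\delta):=\frac{\delta^2}{\big(\sigma+\sqrt{\sigma^2+M\delta}\big)^2}\ \ge\ \frac{\delta^2}{4\sigma^2+2M\delta}.
\end{equation}
With $\eta=\min\{\eta_p,1\}$, our main result (Theorem \ref{thm:discrete}) gives
\begin{equation}\label{eq:main}
\PP_\mu\Big\{\max_{k\le n}S_k\ge n\delta\Big\}\le 26\exp\Big(-\frac{2\eta}{2-\eta}\,nH(\delta)\Big)\le26\exp\Big(-\frac{n\eta\delta^2}{(2-\eta)(2\sigma^2+M\delta)}\Big).
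\end{equation}
The variance term is optimal for every $\eta\in(0,1]$. In the regime $M\delta\gg\sigma^2$, the first exponent is optimal up to a factor $1+O(\eta^2)$. The theorem also has versions that assume only $f\le M$.

Bernstein inequalities for Markov chains have mostly been proved under stronger gaps \cite{Lez98,Pau,JSF}. Huang and Li \cite{HL} obtained one from the IP gap alone, with an exponent of order $n\eta_p\delta^2/(M\sigma+M\delta)$, and asked whether $M\sigma$ can be replaced by $\sigma^2$. Zhu \cite{Zhu} recently answered this by resolvent estimates. His bounds, the best we know of under this hypothesis, control the two-sided deviation at a fixed time by
\[
4\exp\Big(-\frac{n\eta_p\delta^2}{160(\sigma^2+M\delta)}\Big)\qquad\text{and}\qquad 4\exp\Big(-\frac{t\eta_p\delta^2}{64\sigma^2+16M\delta}\Big)
\]
in discrete and continuous time respectively. (He also treats unbounded observables under stronger assumptions.) Our exponents are at least $40$ and $8$ times as large. Moreover, an initial density in $L^2(\mu)$ halves the exponents in \cite{HL,Zhu}, and we avoid that loss.

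For a continuous-time process with IP gap $\eta_p$ and initial distribution $\nu$, Theorem \ref{thm:continuous} assumes only $f\le M$ and gives
\begin{equation}\label{eq:main-cont}
\PP_\nu\Big\{\sup_{s\le t}\int_0^sf(Z_r)\,\dd r\ge t\delta\Big\}\le5\,\dens\,e^{-t\eta_pH(\delta)}.
\end{equation}
This is the exponent that Lezaud's inequality \cite{Lez01,GGW} yields for a \emph{reversible} process with spectral gap $\eta_p$. It is optimal for every value of the ratio $M\delta/\sigma^2$. For $\sigma\le M$ and $\delta\le M/2$ we go further and show that a reversible two-state process has exactly the worst exponent among all processes with the given IP gap. Le\'on and Perron \cite{LP} proved a comparison of this kind for reversible chains. Under the IP gap it turns out to be false for $\delta$ near $M$ (Example \ref{ex:cycle}).

We also treat observables with values in the $d\times d$ Hermitian matrices, an extension that Huang and Li mention having attempted without success. Theorem \ref{thm:matrix} bounds the tail of the largest eigenvalue by
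\[
9d\,(1+x)e^{-x},\qquad x=\frac{n\eta_p\delta^2}{4\sigma^2+6M\delta}.
\]
Earlier matrix inequalities for Markov chains require more, for instance an absolute spectral gap \cite{GLSS,NSW} or geometric ergodicity \cite{PXZ}. The Bernstein bound of \cite{NSW}, which also allows time-dependent functions, has the dimension factor $d^{2-\pi/4}$.

Our method is to build an exponential supermartingale from a supersolution $v$ of the multiplicative Poisson equation (see \cite{KM} for this equation). An eigenfunction would not do, because the IP gap gives no evident lower bound for it. We take instead the value function of an optimal stopping problem \cite{Sne}. It is at least $1$ by construction, and $(I-P)v$ remains under control on the stopping region. One application of the iterated Poincar\'e inequality then bounds its mean.

Some questions remain. We have not optimized the prefactors, and we do not determine the exact worst-case exponent for $\delta>M/2$. In the matrix case the exponent matches \eqref{eq:main-cont} only asymptotically, as $M\delta/\sigma^2\to0$ or $\infty$, and we do not know whether the factor $1+x$ is needed.

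Sections \ref{sec:discrete} and \ref{sec:continuous} deal with discrete and continuous time, and Section \ref{sec:matrix} with matrices. Appendix \ref{app:sharp} contains the examples that prove optimality. Appendix \ref{app:finite} proves an approximation lemma used in Section \ref{sec:matrix}.

\section{Concentration inequalities for discrete-time Markov chains}\label{sec:discrete}

\subsection{Setting}
Let $\Omega$ be a Polish space and $P$ a Markov kernel on $\Omega$ with invariant distribution $\mu$. We write $\PP_\nu$ and $\E_\nu$ for the chain with $Z_1\sim\nu$, and always assume $\dd\nu/\dd\mu\in L^2(\mu)$. Stopping times refer to the natural filtration. In this section $\eta\in(0,1]$ is a number such that
\begin{equation}\label{eq:IP}
\eta^2\Var_\mu[h]\le\|h-Ph\|^2\qquad\text{for all }h\in L^2(\mu).
\end{equation}
The observable $f:\Omega\to\mathbb R$ is measurable and satisfies, for some $\sigma,M>0$,
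\begin{equation}\label{eq:f}
\E_\mu f=0,\qquad \E_\mu f^2\le\sigma^2,\qquad f\le M.
\end{equation}

\subsection{Exponential moment bound}
All our scalar results come from the next proposition. To see where its hypotheses come from, consider the chain that resamples from $\mu$ with probability $\eta$ and otherwise stays put. For that chain, $v=1+\phi$ solves $Pv=(1-\eta\omega)v$ whenever $\E_\mu\phi=0$.

\begin{proposition}\label{prop:key}
Let $\omega:\Omega\to(-1,1)$ be measurable and put $\phi=\omega/(1-\omega)$. Suppose that $\E_\mu\phi\le0$ and $\phi\ge-\kappa$ for some $\kappa\in[0,1/2)$. Then there is a measurable $v:\Omega\to[1,\infty]$ with
\[
Pv\le(1-\eta\omega)v\qquad\text{and}\qquad \E_\mu v\le C_\kappa:=\frac1{1-\sqrt{2\kappa}}.
\]
If $\rho:=\sup|\omega|<1$, then also $\|v\|^2\le C_\kappa^2\big(1+\|\omega\|^2/(1-\rho)^2\big)$.
\end{proposition}

\begin{proof}
Put $a=1/(1-\eta\omega)$. Assume first that $\E_\mu\phi<0$, and fix $N>1$. The map
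\[
v\longmapsto\min\big\{N,\max\{1,aPv\}\big\}
\]
is monotone, so its iterates started from $v=1$ increase to a fixed point $v$. Set $m=\E_\mu v\ge1$ and $y=(v-Pv)/\eta$. Since $1\le Pv\le N$, each point of $\Omega$ falls under one of three cases:
\begin{itemize}
\item[(a)] $\omega\ge0$. Then $Pv\le v\le aPv$, so $0\le y\le\omega v$.
\item[(b)] $\omega<0$ and $v>1$. Then $v=aPv$, so $y=\omega v$.
\item[(c)] $\omega<0$ and $v=1$. Then $aPv\le1\le Pv$, so $\omega\le y\le0$.
\end{itemize}
Consider the bounded function
\[
G:=\tfrac12y^2+my-\tfrac12(v-m)^2 .
\]
Invariance gives $\E_\mu y=0$, and \eqref{eq:IP} gives $\|v-m\|\le\|y\|$. Hence $\E_\mu G\ge0$. In cases (a) and (b), completing the square yields
\[
G\le\tfrac12\omega^2v^2+m\omega v-\tfrac12(v-m)^2=m^2\phi-\tfrac12(1-\omega^2)\Big(v-\frac m{1-\omega}\Big)^2\le m^2\phi .
\]
In case (c) we have $-1\le y\le0$, so $G\le-\frac12(m-1)^2$. If $m\ge C_\kappa$, this is at most $-\kappa m^2\le m^2\phi$. We would then get $0\le\E_\mu G\le m^2\E_\mu\phi<0$, which is absurd. Therefore $m<C_\kappa$.

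In all three cases $|y|\le|\omega|v$. Thus $\|v-m\|\le\|y\|\le m\|\omega\|+\rho\|v-m\|$, which gives the bound on $\|v\|^2=m^2+\|v-m\|^2$.

In general, for large $j$ we apply this construction with $N=j$, $\phi_j=\phi-1/j$ and $\kappa_j=\kappa+1/j$. The functions $\omega_j=\phi_j/(1+\phi_j)$ increase uniformly to $\omega$, so the fixed points $v_j$ increase as well. By monotone convergence, their limit satisfies $v=\max\{1,aPv\}$ and the two stated bounds.
\end{proof}

With this $v$, the sequence $v(Z_{n+1})\prod_{k\le n}(1-\eta\omega(Z_k))^{-1}$, $n\ge0$, is a nonnegative supermartingale. As $v\ge1$, every bounded stopping time $\tau$ satisfies
\begin{equation}\label{eq:stopped}
\E_\nu\exp\Big(\eta\sum_{k=1}^\tau\omega(Z_k)\Big)\le\E_\nu\prod_{k=1}^\tau\frac1{1-\eta\omega(Z_k)}\le\int v\,\dd\nu .
\end{equation}
It remains to choose $\omega$.

\begin{proposition}\label{prop:mgf}
Given $\gamma>0$ and $0<\theta<\gamma/M$, put $\lambda=\theta^2\sigma^2/(\gamma-\theta M)$. The bound $\E_\nu e^{\theta S_\tau-\lambda\tau}\le C$ holds for every bounded stopping time $\tau$ in each of the following cases:
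\begin{enumerate}
\item $\gamma=\eta$ and $C=5\dens$;
\item $\gamma=2\eta/(2-\eta)$, $\nu=\mu$, $\eta<1$, and $C=4/(1-\eta)$;
\item $\gamma=2\eta/(2-\eta)$, $\nu=\mu$, $f\ge-M$, $\lambda\le\theta M/2$, and $C=26$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V=\theta f-\lambda$ and $b=\theta M-\lambda$, so that $V\le b<\gamma$. We may assume $b>0$, since otherwise $V\le0$. Note that $\lambda\le\gamma-b$ and $\E_\mu V^2\le\theta^2\sigma^2+\lambda^2=\lambda(\gamma-b)$. Consequently
\begin{equation}\label{eq:Q}
Q:=V+\frac{V^2}{\gamma-b}\qquad\text{satisfies}\qquad\E_\mu Q\le0,\qquad Q\ge-\frac{\gamma-b}4 .
\end{equation}

\emph{Case} (i). Take $\omega=\max\{V/\eta,-1/3\}$, so that $\eta\omega\ge V$. Then
\[
-\frac14\le\phi=\max\Big\{\frac V{\eta-V},-\frac14\Big\}\le\frac Q\eta ,
\]
and Proposition \ref{prop:key} applies with $\kappa=1/4$. We claim that $\|\omega\|\le1-\rho$. If $b/\eta\le1/3$, this holds because $\rho\le1/3$. Otherwise $\rho\le b/\eta$, while $\|\omega\|\le\|V\|/\eta\le1-b/\eta$. Hence $\|v\|\le\sqrt2\,C_{1/4}=2+2\sqrt2<5$. Now use \eqref{eq:stopped} and the Cauchy--Schwarz inequality.

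\emph{Cases} (ii) \emph{and} (iii). Take $\phi=Q/\eta$ and $\omega=\phi/(1+\phi)$. In case (ii), \eqref{eq:Q} allows $\kappa=\gamma/(4\eta)=1/(4-2\eta)$, for which $C_\kappa\le(2+\sqrt2)/(1-\eta)$. In case (iii) we have $Q\ge V\ge-\theta M-\lambda\ge-3b$, and therefore
\[
Q\ge-\min\{3b,(\gamma-b)/4\}\ge-3\gamma/13 .
\]
Since $\gamma\le2\eta$, we can take $\kappa=6/13$, for which $C_\kappa<26$.

By \eqref{eq:stopped}, it now suffices to show that
\begin{equation}\label{eq:dominate}
\frac1{1-\eta\omega}=\frac{1+\phi}{1+(1-\eta)\phi}\ge e^V .
\end{equation}
Put $T=2\tanh(V/2)$, so that $T<\gamma$, and define $\phi_0$ by $\eta\phi_0=T/(1-T/\gamma)$. Using $\eta/\gamma=1-\eta/2$, we find that $\phi_0>-1$ and
\[
\frac{1+\phi_0}{1+(1-\eta)\phi_0}=\frac{1+T/2}{1-T/2}=e^V .
\]
The left side increases with $\phi_0$, so \eqref{eq:dominate} reduces to $\eta\phi_0\le Q$. If $V\ge0$, then $T\le V$ and $\eta\phi_0\le V+V^2/(\gamma-V)\le Q$. If $V<0$, put $z=|V|/\gamma$. From $\coth x\le1/x+x/3$ and $\gamma\le2$ we get $|V|/|T|\le1+V^2/12\le1+z^2$. Hence
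\[
\eta\phi_0=\frac{V}{|V|/|T|+z}\le\frac V{1+z+z^2}\le V(1-z)=V+\frac{V^2}\gamma\le Q .\qedhere
\]
\end{proof}

\subsection{Bernstein-type tail bound}

\begin{theorem}\label{thm:discrete}
Assume \eqref{eq:IP} with $\eta\in(0,1]$, and \eqref{eq:f}. Let $n\ge1$, $\delta>0$ and $A=\{\max_{k\le n}S_k\ge n\delta\}$, and let $H$ be given by \eqref{eq:H}.
\begin{enumerate}
\item We have $\PP_\nu(A)\le5\dens\exp(-n\eta H(\delta))$.
\item If $\eta<1$, then $\PP_\mu(A)\le\frac4{1-\eta}\exp\big(-\frac{2\eta}{2-\eta}\,nH(\delta)\big)$.
\item If $f\ge-M$, then $\PP_\mu(A)\le26\exp\big(-\frac{2\eta}{2-\eta}\,nH(\delta)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma$ be as in the corresponding case of Proposition \ref{prop:mgf}. Put $R=\sqrt{\sigma^2+M\delta}$ and choose $\theta=\gamma(R-\sigma)/(MR)$. Then
\begin{equation}\label{eq:chernoff}
\lambda=\frac{\sigma}{R+\sigma}\,\theta\delta\le\frac{\theta\delta}2,\qquad\theta\delta-\lambda=\frac{\gamma(R-\sigma)^2}{M^2}=\gamma H(\delta).
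\end{equation}
The event $A$ is empty when $\delta>M$, so we may assume $\lambda\le\theta M/2$. Let $\tau$ be the first $k$ with $S_k\ge n\delta$, capped at $n$. On $A$ we have $\theta S_\tau-\lambda\tau\ge n\gamma H(\delta)$. The three bounds follow from Markov's inequality and Proposition \ref{prop:mgf}.
\end{proof}

If $|f|\le M$, applying the theorem to $\pm f$ gives two-sided bounds at the cost of a factor $2$. For an initial density in $L^p(\mu)$ with conjugate exponent $q$, H\"older's inequality gives $\PP_\nu(A)\le\dens_{L^p}\PP_\mu(A)^{1/q}$. Taking $\eta=\min\{\eta_p,1\}$, we have $2\eta/(2-\eta)\ge\eta_p$ because $\eta_p\le2$. Part (iii) therefore improves the exponents of \cite{HL,Zhu} throughout their range.

\section{Concentration inequalities for continuous-time Markov processes}\label{sec:continuous}

\subsection{Setting}
Let $(Z_t)_{t\ge0}$ be a jointly measurable Markov process on $\Omega$ with invariant distribution $\mu$ and $Z_0\sim\nu$. We assume that its semigroup is strongly continuous on $L^2(\mu)$, with generator $\mL$. In this section $\eta>0$ is any number such that
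\begin{equation}\label{eq:IPc}
\eta^2\Var_\mu[h]\le\|\mL h\|^2\qquad\text{for all $h$ in the domain of }\mL .
\end{equation}
The function $f$ satisfies \eqref{eq:f}, and $S_t=\int_0^tf(Z_s)\,\dd s$.

\subsection{Exponential bound}
We reduce to discrete time by sampling. Let $T_1=0$, and let $T_2<T_3<\cdots$ be the points of an independent Poisson process of rate $1/\varepsilon$. The next lemma allows matrix values, which we need later; $\lmax$ denotes the largest eigenvalue.

\begin{lemma}\label{lem:sample}
The chain $\{Z_{T_k}\}$ satisfies \eqref{eq:IP} with the constant $\eta_\varepsilon=\varepsilon\eta/(1+\varepsilon\eta)$. Let $w$ be a bounded measurable function with real or Hermitian values. Suppose that for all $\varepsilon,u>0$,
\[
\PP_\nu\Big\{\sup_n\lmax\Big(\eta_\varepsilon\sum_{k\le n}w(Z_{T_k})\Big)>u\Big\}\le Ce^{-u}.
\]
Then $\PP_\nu\big\{\sup_t\lmax\big(\eta\int_0^tw(Z_s)\,\dd s\big)\ge u\big\}\le Ce^{-u}$ for all $u>0$.
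\end{lemma}

\begin{proof}
The sampled chain has transition operator $R=(I-\varepsilon\mL)^{-1}$. If $\E_\mu g=0$, then $g-Rg=-\varepsilon\mL Rg$, so \eqref{eq:IPc} gives $\|Rg\|\le\|g-Rg\|/(\varepsilon\eta)$. The triangle inequality yields $\eta_\varepsilon\|g\|\le\|g-Rg\|$.

Given the path of $Z$, the sum $\varepsilon\sum_{T_k\le t}w(Z_{T_k})$ has mean $\varepsilon w(Z_0)+\int_0^tw(Z_s)\,\dd s$, and its entries have variance $O(\varepsilon t)$. It therefore converges to the integral in probability as $\varepsilon\to0$. Since $\eta_\varepsilon/\varepsilon\to\eta$, we obtain the claim with ``$>u$'' and with the supremum over any finite set of times. The integral is continuous in $t$, so we may let this set increase to the rationals. Continuity of $e^{-u}$ then gives the claim with ``$\ge u$''.
\end{proof}

Let $\omega$ be as in Proposition \ref{prop:key}, whose hypotheses on $\omega$ do not involve $\eta$. Applying \eqref{eq:stopped} to the sampled chain at first passage times, and then Lemma \ref{lem:sample}, we get
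\begin{equation}\label{eq:keyc}
\PP_\nu\Big\{\sup_{t\ge0}\ \eta\int_0^t\omega(Z_s)\,\dd s\ge u\Big\}\le Ce^{-u}.
\end{equation}
Here $C=C_\kappa$ if $\nu=\mu$, and $C=\sqrt2\,C_\kappa\dens$ for general $\nu$ if $\|\omega\|\le1-\rho$ and $\rho<1$.

\subsection{Bernstein-type tail bound}
For $0<\delta<M$ define
\[
H_*(\delta):=\frac{\big(M\sqrt{\sigma^2+M\delta}-\sigma\sqrt{M^2-M\delta}\big)^2}{(M^2+\sigma^2)^2}.
\]
By Example \ref{ex:two}, $\eta H_*$ is the large deviation rate of a two-state process that satisfies \eqref{eq:IPc} and \eqref{eq:f}.

\begin{theorem}\label{thm:continuous}
Assume \eqref{eq:IPc} and \eqref{eq:f}. Let $t,\delta>0$ and $A=\{\sup_{s\le t}S_s\ge t\delta\}$.
\begin{enumerate}
\item We have $\PP_\nu(A)\le5\dens\exp(-t\eta H(\delta))$.
\item If $\sigma\le M$ and $\delta\le M/2$, then $\PP_\mu(A)\le10\exp(-t\eta H_*(\delta))$.
\end{enumerate}
\end{theorem}

\begin{proof}
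(i) Choose $\theta,\lambda$ as in \eqref{eq:chernoff} with $\gamma=\eta$, and choose $\omega$ as in case (i) of Proposition \ref{prop:mgf}. The verification there that $\kappa=1/4$ and $\|\omega\|\le1-\rho$ did not use $\eta\le1$. Since $\eta\omega\ge\theta f-\lambda$, the claim follows from \eqref{eq:keyc} with $u=t(\theta\delta-\lambda)$.

(ii) We may assume $M=1$. Let $\xi$ be the centered random variable with values $1$ and $-\sigma^2$; its variance is $\sigma^2$. Put
\[
r=\frac{\sqrt{\sigma^2+\delta}}{\sigma\sqrt{1-\delta}}>1,\qquad h_-=\frac{1+\sigma^2}{1+\sigma^2r},\qquad h_+=rh_- .
\]
Let $W(y)=\theta y-\lambda$ be the affine function with $1-W(1)=1/h_+$ and $1-W(-\sigma^2)=1/h_-$. Then $\theta>0$ and $\E(1-W(\xi))^{-1}=1$, so $\lambda\ge0$ by Jensen's inequality. Since $1+\sigma^2r^2=(1+\sigma^2)/(1-\delta)$, linear interpolation gives
\[
\theta\delta-\lambda=1-\frac{(1+\sigma^2r)^2}{(1+\sigma^2)(1+\sigma^2r^2)}=H_*(\delta).
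\]
For $y\le1$, write $z=W(y)-W(-\sigma^2)$. Then
\[
\frac1{1-W(y)}=h_-+h_-^2z+\frac{h_-^2z^2}{1-W(y)}\le h_-+h_-^2z+h_-^2h_+z^2=:1+Q(y),
\]
with equality at both values of $\xi$. As $Q$ is a convex quadratic, $\phi:=Q(f)$ satisfies $\E_\mu\phi\le\E Q(\xi)=0$. Minimizing over $z$ gives $1+\phi\ge h_-(1-1/(4r))$. We claim that this is at least $3/5$, that is,
\begin{equation}\label{eq:35}
(1+\sigma^2)\Big(1-\frac1{4r}\Big)\ge\frac35(1+\sigma^2r).
\end{equation}
The condition $\delta\le1/2$ means $r\le r_1:=\sqrt{2+\sigma^{-2}}$. By concavity in $r$, it is enough to check \eqref{eq:35} at $r=1$, where it is clear, and at $r=r_1$. Since $\sigma\le1$, we have $1-1/(4r_1)\ge1-1/(4\sqrt3)>0.85$ and
\[
1+\sigma^2r_1=1+\sigma\sqrt{1+2\sigma^2}\le\tfrac54+\tfrac32\sigma^2\le\tfrac{11}8(1+\sigma^2).
\]
As $\frac35\cdot\frac{11}8<0.85$, this proves \eqref{eq:35}.

Thus \eqref{eq:keyc} applies to $\omega=\phi/(1+\phi)$ with $\kappa=2/5$, and $C_{2/5}<10$. Since $\omega\ge\theta f-\lambda$, we conclude by taking $u=t\eta(\theta\delta-\lambda)$.
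\end{proof}

\section{Concentration inequalities for matrix-valued observables}\label{sec:matrix}

\subsection{Setting}
Let $\HH_d$ be the space of $d\times d$ Hermitian matrices, with the semidefinite order $\preceq$. For matrices we write $\langle X,Y\rangle=\tr X^*Y$ and $|X|^2=\langle X,X\rangle$, and for matrix-valued functions $\|X\|^2=\E_\mu|X|^2$. For $h\succ0$ put
\[
J_h(Y)=\int_0^1h^\alpha Yh^{1-\alpha}\,\dd\alpha .
\]
The map $J_h$ is self-adjoint, and it is the inverse of the derivative of $\log$ at $h$. In an eigenbasis of $h$, it multiplies $Y_{ij}$ by the logarithmic mean $\ell_{ij}$ of the eigenvalues $h_i,h_j$. We recall that $\min\{h_i,h_j\}\le\ell_{ij}\le(h_i+h_j)/2$.

We use Lieb's theorem \cite[Theorem 6]{Lieb}: for every $S\in\HH_d$, the function $h\mapsto\tr\exp(S+\log h)$ is concave on positive definite matrices. The idea of building supermartingales from it is due to Tropp \cite{Tro}. We also use that $\tr\exp$ is convex and monotone.

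In this section $\eta>0$ is any constant in \eqref{eq:IP} or \eqref{eq:IPc}; it may exceed $1$.

\subsection{Exponential moment bound}
Fix a measurable $V:\Omega\to\HH_d$ and numbers $b\in(0,1)$ and $s,\lambda>0$ with
\begin{equation}\label{eq:V}
\E_\mu V=0,\qquad-bI\preceq V\preceq bI,\qquad\E_\mu V^2\preceq s^2I,\qquad\lambda>\lambda_0:=\frac{s^2(1+b)}{(1-b)^2}.
\end{equation}
The monotone iteration of Section \ref{sec:discrete} is not available for matrices. We therefore begin on a finite state space, where Brouwer's theorem can replace it.

\begin{lemma}\label{lem:obstacle}
Let $\Omega$ be finite and $\mu>0$. Let $L$ be a Markov generator with invariant distribution $\mu$ such that $\Var_\mu[g]\le\|Lg\|^2$ for all real $g$. Then there are $h,K:\Omega\to\HH_d$ with $h\succeq I$, $K\succeq0$, and
\[
-Lh=J_h(V-\lambda I+K),\qquad\|\tr h\|\le\frac{3\lambda d}{\lambda-\lambda_0}.
\]
\end{lemma}

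\begin{proof}
If $\lambda\ge b$, take $h=I$ and $K=\lambda I-V$. Assume from now on that $\lambda<b$.

\emph{Step 1: a fixed point.} Let $R=3\lambda\sqrt d/(\lambda-\lambda_0)$. For $U:\Omega\to\HH_d$ with $U\succeq0$ and $\|U\|\le R$, set
\[
h=I+U,\qquad w=J_h(V),\qquad X=U-(\lambda-L)h+w .
\]
Let $X=X_+-X_-$ be the pointwise decomposition into positive and negative parts, and let $1+\xi=\max\{1,\|X_+\|/R\}$. By Brouwer's theorem, the map $U\mapsto X_+/(1+\xi)$ has a fixed point. At this point, with $K=X_-$,
\begin{equation}\label{eq:fix}
(\lambda-L)h+\xi U=w+K,\qquad K\succeq0,\qquad KU=0,\qquad\xi\ge0,
\end{equation}
and $\xi=0$ unless $\|U\|=R$. Note that $J_h(K)=K$. Put $m=\E_\mu h\succeq I$ and $g=h-m$.

\emph{Step 2: the fluctuation $g$.} Because $KU=0$, at each state $x$ we have
\[
\langle K,Lh\rangle(x)=\sum_{y\ne x}L(x,y)\langle K(x),U(y)\rangle\ge0 .
\]
Also $\langle K,w\rangle=\langle K,V\rangle$. Pairing \eqref{eq:fix} with $K$ thus gives $|K|^2+\langle K,V\rangle\le\lambda\tr K$. Hence $|K|^2+2\langle K,V\rangle\le2\lambda\tr K-|K|^2\le\lambda^2d$, and so
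\begin{equation}\label{eq:contact}
|w+K|^2\le|w|^2+\lambda^2d,\qquad|V+K|^2\le|V|^2+\lambda^2d .
\end{equation}
The mean of \eqref{eq:fix} is
\begin{equation}\label{eq:mean}
\E_\mu[w+K]=\lambda m+\xi(m-I)\succeq\lambda I ,
\end{equation}
and subtracting it leaves $(\lambda+\xi-L)g=w+K-\E_\mu[w+K]$. We now apply the hypothesis on $L$ to the real and imaginary parts of the entries of $g$, and use $\E_\mu\langle g,Lg\rangle\le0$. This gives
\[
\|g\|^2\le\|Lg\|^2\le\|(\lambda+\xi-L)g\|^2\le\|w+K\|^2-\lambda^2d\le\|w\|^2 .
\]
Let $\widetilde w=Vh+hV-w$. In an eigenbasis of $h$, the matrices $w$ and $\widetilde w$ have entries $\ell_{ij}V_{ij}$ and $(h_i+h_j-\ell_{ij})V_{ij}$. The bounds on $\ell_{ij}$ give $\ell_{ij}^2+(h_i+h_j-\ell_{ij})^2\le h_i^2+h_j^2$ and $\ell_{ij}\le h_i+h_j-\ell_{ij}$. Therefore
\[
|w|^2+|\widetilde w|^2\le2|Vh|^2,\qquad|w|\le|Vh| .
\]
Since $\|Vh\|\le\|Vm\|+\|Vg\|\le s|m|+b\|g\|$, we obtain
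\begin{equation}\label{eq:g}
\|g\|\le\|w\|\le\|Vh\|\le\frac{s|m|}{1-b}\le\sqrt\lambda\,|m| .
\end{equation}

\emph{Step 3: the mean $m$.} From $\langle h,w\rangle=\tr Vh^2$ and $m^2=h^2-hg-gh+g^2$ we get the identity
\[
\langle m,w\rangle=\langle g,\widetilde w\rangle+\tr Vm^2-\tr Vg^2 .
\]
The middle term has mean zero. Hence, by Step 2,
\[
\E_\mu\langle m,w\rangle\le\|w\|\|\widetilde w\|+b\|g\|^2\le(1+b)\|Vh\|^2\le\lambda_0|m|^2 .
\]
Next, pair \eqref{eq:mean} with $m-I=U-g$. We have $\E_\mu\langle I,w\rangle=\E_\mu\langle V,g\rangle$ and $\langle m-I,K\rangle=-\langle g,K\rangle$, so
\[
\lambda\big(|m|^2-\tr m\big)\le\lambda_0|m|^2+\|V+K\|\,\|g\| .
\]
By \eqref{eq:contact}, $\|V+K\|^2\le d(s^2+\lambda^2)\le d(\lambda(1-b)+\lambda b)=d\lambda$. Together with \eqref{eq:g} and $\tr m\le\sqrt d\,|m|$, this gives $(\lambda-\lambda_0)|m|\le2\lambda\sqrt d$.

It follows that $\|U\|\le\|h\|\le\sqrt2\,|m|<R$. Thus $\xi=0$, and \eqref{eq:fix} is the desired equation. Finally, $\|\tr h\|\le\sqrt d\,\|h\|\le\sqrt d\,R$.
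\end{proof}

\begin{proposition}\label{prop:matrix}
Let $\{Z_k\}$ be a Markov chain on a Polish space satisfying \eqref{eq:IP}, and assume \eqref{eq:V}. For every bounded stopping time $\tau$,
\[
\E_\nu\tr\exp\Big(\eta\sum_{k=1}^\tau\big(V(Z_k)-\lambda I\big)\Big)\le B:=\frac{3\lambda d}{\lambda-\lambda_0}\,\dens .
\]
\end{proposition}

\begin{proof}
Conditional expectations of $V$ still satisfy \eqref{eq:V}. By Fatou's lemma, we may therefore assume that $V$ takes finitely many values, and it suffices to prove the bound with any $\eta'\in(0,\eta)$ in place of $\eta$. Put $W=\eta'(V-\lambda I)$, $X_k=\sum_{i\le k}W(Z_i)$ and $L=P-I$.

Let $\mathcal P_0$ be a finite partition for which $V$ is measurable, and let $\Pi_0$ be the corresponding conditional expectation. Lemma \ref{lem:finite} provides a generator $\widetilde L$ on a finer finite partition, with IP gap at least $\eta'$. Applying Lemma \ref{lem:obstacle} to $\widetilde L/\eta'$, we find $h\succeq I$ with $-\widetilde Lh=J_h(W+\eta'K)$.

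For $S\in\HH_d$ let $\Psi_S(x)=\tr\exp(S+\log h(x))$. By Lieb's theorem, $\widetilde L\Psi_S(x)$ is at most the derivative of $h\mapsto\tr\exp(S+\log h)$ at $h(x)$ in the direction $\widetilde Lh(x)$. That is,
\[
\widetilde L\Psi_S\le-\tr\big((W+\eta'K)e^{S+\log h}\big)\le-\tr\big(We^{S+\log h}\big).
\]
By convexity of $\tr\exp$, the right side at $x$ is at most $\Psi_{S-W(x)}(x)-\Psi_S(x)$. Hence, for $\mu$-almost every $x$,
\begin{equation}\label{eq:super}
P\Psi_S(x)\le\Psi_{S-W(x)}(x)+(L-\widetilde L)\Psi_S(x).
\end{equation}

Let $Y_k=\Psi_{X_k}(Z_{k+1})$. Then $Y_k\ge\tr e^{X_k}$ and $\E_\nu Y_0\le B$. Let $p_{k,S}$ be the $\mu$-density of the measure $\PP_\nu\{\tau\ge k,\,X_k=S,\,Z_k\in\cdot\,\}$. Only finitely many of these functions are nonzero, and they do not depend on $\mathcal P_0$. They lie in $L^2(\mu)$ because $p_{k,S}\le(P^*)^{k-1}(\dd\nu/\dd\mu)$. The Markov property and \eqref{eq:super} give
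\[
\E_\nu Y_\tau-\E_\nu Y_0=\sum_{k\ge1}\E_\nu\big[\mathbf 1_{\{\tau\ge k\}}(Y_k-Y_{k-1})\big]\le\sum_{k,S}\E_\mu\big[p_{k,S}\,(L-\widetilde L)\Psi_S\big].
\]
By Lemma \ref{lem:finite}, each term on the right is at most $6\|p_{k,S}-\Pi_0p_{k,S}\|\,\|\Psi_S\|$. Moreover, $\|\Psi_S\|\le e^{\lmax(S)}\|\tr h\|$ is bounded independently of $\mathcal P_0$. Refining $\mathcal P_0$ makes the sum arbitrarily small, so $\E_\nu\tr e^{X_\tau}\le B$.
\end{proof}

\subsection{Bernstein-type tail bound}
Define
\[
H_{\mathrm m}(\delta):=\max_{0<b<1}\Big\{\frac{b\delta}M-\frac{\sigma^2}{M^2}\,\frac{b^2(1+b)}{(1-b)^2}\Big\}.
\]
The function $H$ is given by the same formula with $1/(1-b)$ in place of $(1+b)/(1-b)^2$. Both functions are asymptotic to $\delta^2/(4\sigma^2)$ as $M\delta/\sigma^2\to0$, and to $\delta/M$ as $M\delta/\sigma^2\to\infty$. Also $(1+b)/(1-b)^2\le1/(1-3b)$ for $b<1/3$, so \eqref{eq:H} with $3M$ in place of $M$ gives
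\[
H_{\mathrm m}(\delta)\ge\frac{\delta^2}{4\sigma^2+6M\delta}.
\]

\begin{theorem}\label{thm:matrix}
Let $F:\Omega\to\HH_d$ be measurable with $\E_\mu F=0$, $\E_\mu F^2\preceq\sigma^2I$ and $-MI\preceq F\preceq MI$. Assume \eqref{eq:IP}. For $n\ge1$, $\delta>0$ and any $0\le x\le n\eta H_{\mathrm m}(\delta)$,
\[
\PP_\nu\Big\{\max_{k\le n}\lmax\Big(\sum_{i=1}^kF(Z_i)\Big)\ge n\delta\Big\}\le9d\,\dens\,(1+x)e^{-x}.
\]
Under \eqref{eq:IPc}, the same holds in continuous time, with $t$ in place of $n$ and integrals in place of sums.
\end{theorem}

\begin{proof}
Since $(1+x)e^{-x}$ is decreasing, we may take $x=n\eta H_{\mathrm m}(\delta)$. Let $b$ attain the maximum in $H_{\mathrm m}(\delta)$, and put $V=bF/M$ and $s=b\sigma/M$. Then $H_{\mathrm m}(\delta)=b\delta/M-\lambda_0$. As a function of $b$, the ratio $\lambda_0/b^2$ is increasing, so at the maximum $b\delta/M=b\lambda_0'(b)\ge2\lambda_0$. Hence $n\eta\lambda_0\le x$.

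Choose $\lambda=\lambda_0+1/(n\eta)$, so that $\lambda/(\lambda-\lambda_0)\le1+x$. Proposition \ref{prop:matrix}, applied at first passage times, gives
\[
\PP_\nu\Big\{\sup_k\lmax\Big(\eta\sum_{i\le k}\big(V(Z_i)-\lambda I\big)\Big)\ge u\Big\}\le Be^{-u}.
\]
On the event in the theorem, this supremum is at least $n\eta(b\delta/M-\lambda)=x-1$. The claim follows because $3e<9$. The constant $B$ does not involve $\eta$, so Lemma \ref{lem:sample} carries the last display over to continuous time, where the argument is the same.
\end{proof}

\appendix

\section{Optimality of the exponents}\label{app:sharp}

\begin{example}\label{ex:two}
Let $\Omega=\{M,-\sigma^2/M\}$, $f(z)=z$ and $\mu(M)=\sigma^2/(M^2+\sigma^2)$. Then \eqref{eq:f} holds, and $|f|\le M$ when $\sigma\le M$.

\emph{Continuous time.} Let $\mL h=\eta(\E_\mu h-h)$, which has IP gap $\eta$. By \cite{DV}, the occupation measure satisfies a large deviation principle with rate $\pi\mapsto\eta\Var_\mu[\sqrt{\dd\pi/\dd\mu}\,]$. The measure with mean $\delta$ has $\pi(M)=(\sigma^2+M\delta)/(M^2+\sigma^2)$. Substituting it gives
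\[
\lim_{t\to\infty}\frac1t\log\PP_\mu\{S_t\ge t\delta\}=-\eta H_*(\delta),\qquad0<\delta<M .
\]
So the exponent in Theorem \ref{thm:continuous}(ii) cannot be increased for any value of the parameters.

If we replace $(\sigma^2,\delta)$ by $(\varepsilon\sigma^2,\varepsilon\delta)$ and let $\varepsilon\to0$, then $M\delta/\sigma^2$ stays fixed and $H_*/H\to1$. Hence in Theorem \ref{thm:continuous}(i), $H$ cannot be multiplied by any function of $M\delta/\sigma^2$ that exceeds $1$ somewhere. Taking $F=fI$ shows that the continuous-time exponent in Theorem \ref{thm:matrix} is asymptotically optimal as $M\delta/\sigma^2\to0$ or $\infty$.

\emph{Discrete time.} For $\eta\in(0,1]$ let $Ph=(1-\eta)h+\eta\E_\mu h$, which has IP gap $\eta$. Put $\gamma=2\eta/(2-\eta)$. By the central limit theorem, $S_n/\sqrt n$ is asymptotically normal with variance $2\sigma^2/\gamma$. Therefore
\[
\log\lim_{n\to\infty}\PP_\mu\{S_n\ge z\sqrt n\}\sim-\frac{\gamma z^2}{4\sigma^2}\qquad(z\to\infty).
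\]
Since $n\gamma H(z/\sqrt n)\to\gamma z^2/(4\sigma^2)$, the factor $\gamma$ in \eqref{eq:main} is optimal for each $\eta$. At the other extreme, $\PP_\mu\{S_n\ge nM\}\ge\mu(M)(1-\eta)^{n-1}$, while $H(M)\to1$ as $\sigma\to0$. In this regime the true rate is at most $-\log(1-\eta)=\gamma(1+O(\eta^2))$.
\end{example}

\begin{example}\label{ex:cycle}
Some restriction on $\delta$ is necessary in Theorem \ref{thm:continuous}(ii). Consider the process on $\{0,1,2\}$ that jumps along $0\to1\to2\to0$ at rates $1,2,2$. Its invariant distribution is $\mu=(\frac12,\frac14,\frac14)$. For $g=(0,a,c)$,
\[
\|\mL g\|^2-5\Var_\mu[g]=\tfrac1{16}\big(9a^2-22ac+17c^2\big)\ge0,
\]
so \eqref{eq:IPc} holds with $\eta=\sqrt5$. Take $f=(1,-1,-1)$ and $\sigma=M=1$. The process stays at $0$ throughout $[0,t]$ with probability $\frac12e^{-t}$, whereas $\eta H_*(\delta)\to\sqrt5/2>1$ as $\delta\to1$. For $\delta$ near $1$, this process therefore has heavier tails than the two-state process with the same gap.
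\end{example}

\begin{example}
The constant in Proposition \ref{prop:mgf}(iii) cannot be reduced to $1$, even for deterministic $\tau$. The rotation $z\mapsto z+1$ on $\mathbb Z/6\mathbb Z$ has IP gap $1$. For $f(z)=\cos(\pi z/3)$ and $\sigma^2=1/2$ we have $\Var S_2=3\sigma^2$. Hence $\E_\mu e^{\theta S_2-2\lambda}=1+\theta^2\sigma^2/2+O(\theta^3)$, which exceeds $1$ for small $\theta>0$.
\end{example}

\section{Finite approximations that keep the IP gap}\label{app:finite}
Projecting a chain onto a finite partition need not preserve its IP gap. We repair this by adding resampling at a rate that grows slowly from coarse to fine scales, so that it almost commutes with the generator. The construction is modeled on quasicentral approximate units \cite{Arv}. Partitions are understood modulo $\mu$-null sets.

\begin{lemma}\label{lem:finite}
Assume \eqref{eq:IP}, and let $L=P-I$ and $0<\eta'<\eta$. Let $\mathcal P_0$ be a finite partition of $\Omega$ with conditional expectation $\Pi_0$. There are a finite refinement $\mathcal P$ of $\mathcal P_0$ and a Markov generator $\widetilde L$ on the atoms of $\mathcal P$, with invariant distribution $\mu$, such that every $\mathcal P$-measurable $g$ satisfies
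\[
\eta'\|g-\E_\mu g\|\le\|\widetilde Lg\|\le4\|g\|,\qquad\Pi_0\widetilde Lg=\Pi_0Lg .
\]
\end{lemma}

\begin{proof}
Fix $N\ge1$ and $\zeta>0$. Simple functions are dense in $L^2(\mu)$. We can therefore choose successively finer finite partitions $\mathcal P_1,\dots,\mathcal P_N=:\mathcal P$ whose conditional expectations satisfy
\[
\|(I-\Pi_{i+1})L\Pi_i\|\le\zeta,\qquad\|(I-\Pi_{i+1})L^*\Pi_i\|\le\zeta\qquad(0\le i<N).
\]
Let $D_0=\Pi_0$ and $D_i=\Pi_i-\Pi_{i-1}$. On the range of $\Pi_N$ define
\[
A=\Pi_NL\Pi_N,\qquad B=\frac{\sqrt2}N\sum_{i=0}^NiD_i,\qquad\widetilde L=A-B^2 .
\]
Both $A$ and $-B^2=\sum_{i=1}^N\frac{2(2i-1)}{N^2}(\Pi_{i-1}-I)$ are Markov generators that preserve $\mu$ and have norm at most $2$. Also $\Pi_0B=0$. It remains to prove the lower bound.

In the commutator $[B,A]=\frac{\sqrt2}N\sum_{i,j}(i-j)D_iAD_j$, we have $\|D_iAD_j\|\le\zeta$ whenever $|i-j|\ge2$. Each of the sums $\sum_iD_{i\pm1}AD_i$ has norm at most $2$. Hence $\|[B,A]\|=O(1/N+N^2\zeta)$. Since $\langle Bg,ABg\rangle\le0$ in $L^2(\mu)$, we get $\langle B^2g,Ag\rangle\le\sqrt2\,\|[B,A]\|\,\|g\|^2$. Thus
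\[
\|\widetilde Lg\|^2\ge\|Ag\|^2+\|B^2g\|^2-O(1/N+N^2\zeta)\|g\|^2 .
\]
On the other hand, writing $g=\Pi_{N-1}g+D_Ng$ gives
\[
\|(I-\Pi_N)Lg\|\le\zeta\|g\|+2\|D_Ng\|\le\zeta\|g\|+\|B^2g\|,
\]
and therefore $\|Lg\|^2\le\|Ag\|^2+\|B^2g\|^2+(4\zeta+\zeta^2)\|g\|^2$. Take $\zeta=N^{-3}$. For $g$ with mean zero, the two estimates and \eqref{eq:IP} give $\|\widetilde Lg\|^2\ge(\eta^2-O(1/N))\|g\|^2$. The lemma follows for large $N$.
\end{proof}

\end{document}
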